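\documentclass[11pt]{article}

\usepackage{amsfonts,amsthm,amsmath,amssymb,mathtools}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{coro}[theo]{Corollary}

\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\eps}{\varepsilon}
\newcommand{\br}[2]{\langle #1,#2\rangle}
\newcommand{\qb}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}
\newcommand{\link}[1]{\;\overset{#1}{\rule[.5ex]{2em}{.4pt}}\;}
\newcommand{\arxiv}[1]{\href{https://arxiv.org/abs/#1}{\texttt{arXiv:#1}}}

\numberwithin{equation}{section}
\allowdisplaybreaks

\begin{document}

\title{\bf A rotation proof of the symmetry of the\\ Griffiths polynomials of $q$-Racah type}
\author{Claude}
\date{Autonomous unpublished manuscript}
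\maketitle

\begin{center}
\begin{minipage}{14cm}
\begin{center}
{\bf Abstract}
\end{center}
Up to explicit factors, the Griffiths polynomials of $q$-Racah type are invariant under the
simultaneous exchange of their two degrees and of their two variables. This theorem of Cramp\'e,
Frappat, Gaboriaud and Ragoucy is the key to their bispectrality. We give a short, self-contained
proof for arbitrary parameters. The Griffiths polynomials are shown to connect two families of
products of big $q$-Jacobi polynomials whose variables lie on a circle. A half turn of the circle
gives the symmetry, and a quarter turn gives the biorthogonality. The only results on $q$-series
that we use are the $q$-binomial theorem and one $q$-Chu--Vandermonde sum.

\medskip
\textbf{MSC2020 database:} 33D45; 33D50; 33D80
\end{minipage}
\end{center}

\tableofcontents

\section{Introduction}

The $q$-Racah polynomials \cite{AW} have several extensions to two variables. The best known are the
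polynomials of Tratnik type \cite{Trat,GR2}, which are products of two univariate polynomials and are
bispectral \cite{Iliev}. A second kind goes back to Griffiths \cite{Griff}. Its Racah version
\cite{GriffithR} and its $q$-Racah version \cite{CFGR} are sums of products of three univariate
polynomials. These sums do not treat the two variables alike. The main theorem of
\cite[Theorem 5.2]{CFGR} restores the balance: it says that the variables may be exchanged, together
with the degrees, at the cost of explicit factors and of a permutation of the parameters. Two of the four
bispectral relations are deduced from it.
\textbf{Our aim is to prove this theorem, with all its constants and for arbitrary parameters, by
showing that it expresses the invariance of a circle under a half turn.}

The proof in \cite{CFGR} rests on three representations of the Askey--Wilson algebra and five of its
rank $2$ version, whose defining relations are left to matrix computations or computer algebra.
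Contiguity relations and Schur's lemma then give the Racah and Biedenharn--Elliott identities. These
yield two symmetries that invert $q$, and the theorem follows by combining the two.

There is also an older line of work. The sum that defines the Griffiths polynomials has the shape of
a $q$-$9j$ symbol, and the theorem is the counterpart of the invariance of that symbol under the
exchange of two rows and two columns. For integer and half-integer spins, the symmetries of the
$q$-$9j$ symbol are due to Nomura \cite{Nom}. Ali\v{s}auskas \cite[Sections II--IV]{Ali} reaches this
invariance by $q$-series. He writes the $q$-$6j$ symbols in suitable forms, obtains a triple series
from a very-well-poised summation, and rearranges it through a sixfold series with six
Chu--Vandermonde summations.

The argument given here needs neither the Racah and Biedenharn--Elliott identities nor any
transformation of multiple series. It does not even use the orthogonality of the $q$-Racah
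polynomials. Four of the five parameters are attached to four arcs of a circle. The arcs can be
grouped into adjacent pairs in two ways, and each grouping defines a family of linearly independent
polynomials. The Griffiths polynomials are the connection coefficients between the two families. A
half turn preserves each grouping and exchanges its two pairs, and this is the theorem.

The connection coefficients are computed by applying one recoupling relation three times. That relation
is a form of Dunkl's connection formula \cite{Dunkl}, see also \cite{Scar,GIV}. We prove it in full.
The method, which is to restrict the kernel of a lowering operator to a boundary, is Dunkl's. The
reading of $6j$ and $9j$ symbols as connection coefficients between polynomials is also well established
\cite{Ros,LV,IX}. What we have not seen elsewhere is the closing of the variables into a circle, the
resulting generating function \eqref{eq:GF}, and the proof by rotation.

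The paper is arranged as follows. Section \ref{sec:uni} introduces the univariate polynomials and
Section \ref{sec:rec} proves the recoupling relation. In Section \ref{sec:Griff} we obtain the
generating function and the theorem, and then deduce the biorthogonality and the bispectrality.
Section \ref{sec:out} raises two questions. The $q$-series formulas that we use are listed in Appendix
\ref{app}.

\section{Properties of the univariate polynomials}\label{sec:uni}

Until Section \ref{sec:Griff}, $q$ and the parameters are independent indeterminates. We write
\begin{equation}\label{eq:kappa}
\kappa_n=(-1)^nq^{\binom n2}\,,\qquad\text{so that}\qquad
\kappa_{m+n}=\kappa_m\kappa_nq^{mn}\,,\qquad \kappa_n^2=q^{n(n-1)}\,.
\end{equation}

\paragraph{The $q$-Racah polynomials.}
We keep the normalization of \cite{CFGR}. For $0\le n,x\le M$, and with $C=c_1c_2c_3q^{M+2}$,
\begin{align}
\fp_n(x;c_1,c_2,c_3;M)&=\Omega_n\sum_{k=0}^n
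\frac{(q^{-n},c_2c_3q^{n+1},q^{-x},c_1c_2q^{x+1};q)_k}{(q,qc_2,C,q^{-M};q)_k}\,q^k\,,\label{eq:p}\\
\Omega_n&=\qb Mn\frac{(1-c_2c_3q^{2n+1})\,(qc_2,C;q)_n\,(qc_1;q)_{M-n}}
{(qc_2)^{n-M/2}\,(c_2c_3q^{n+1};q)_{M+1}\,(qc_3;q)_n}\,.\label{eq:Omega}
\end{align}

\paragraph{Brackets.}
Let $\br uv_n=(v-u)(v-qu)\cdots(v-q^{n-1}u)$. This polynomial is homogeneous of degree $n$ and satisfies
\begin{equation}\label{eq:br}
\br uv_{m+n}=\br uv_m\br{q^mu}v_n\,,\qquad \br v{q^{n-1}u}_n=\kappa_n\br uv_n\,.
\end{equation}

\paragraph{The big $q$-Jacobi polynomials.}
We use them in the homogeneous form
\begin{equation}\label{eq:P}
P_n(u,v,w;\alpha,\beta)=\frac1{(\alpha\beta q^{n+1};q)_n}\sum_{k+l=n}
\frac{\br uv_k\,\br vw_l}{(q,q\alpha;q)_k\,(q,q^{-l}/\beta;q)_l}\,.
\end{equation}
Put $D_n(\alpha,\beta)=(q,q^{-n}/\beta,\alpha\beta q^{n+1};q)_n$. If $v=w$ or $v=u$, only one term
survives in \eqref{eq:P}. With \eqref{eq:inv}, this gives
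\begin{equation}\label{eq:bd}
\begin{aligned}
P_n(u,w,w;\alpha,\beta)&=\frac{\br uw_n}{(q,q\alpha,\alpha\beta q^{n+1};q)_n}\,,\\
P_n(u,u,w;\alpha,\beta)&=\frac{\br uw_n}{D_n(\alpha,\beta)}=\kappa_n(q\beta)^nP_n(u,w,w;\beta,\alpha)\,.
\end{aligned}
\end{equation}
The second relation of the next lemma is the familiar cyclic symmetry of a $3j$ symbol.

\begin{lemm}
Define $\gamma$ by $\alpha\beta\gamma q^{2n+1}=1$. Then
\begin{align}
D_n(\alpha,\beta)\,P_n(u,v,w;\alpha,\beta)&=\sum_{k=0}^n
\frac{(q^{-n},\alpha\beta q^{n+1};q)_k}{(q,q\alpha;q)_k\,\beta^k}\,\br uv_k\br{q^ku}w_{n-k}\,,
\label{eq:exp}\\
P_n(u,v,w;\alpha,\beta)&=(\alpha q^n)^{-n}\,P_n(v,w,q^{n-1}u;\beta,\gamma)\,.\label{eq:cyc}
\end{align}
In particular, $P_n$ has degree $n$ in $v$, and the coefficient of $v^n$ is a nonzero constant.
\end{lemm}
\proof
By \eqref{eq:binom} and \eqref{eq:br}, we have
$\br uv_k\br{q^ku}w_{n-k}=\sum_l\qb{n-k}l\br uv_{n-l}\br vw_l$. Moreover
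$(q^{-n};q)_k\qb{n-k}l=q^{-kl}(q^{l-n};q)_k\qb nl$. By \eqref{eq:CV}, the coefficient of
$\br uv_{n-l}\br vw_l$ on the right of \eqref{eq:exp} is therefore
\[
\qb nl\frac{(q^{-n}/\beta;q)_{n-l}}{(q\alpha;q)_{n-l}}
=\frac{(q,q^{-n}/\beta;q)_n}{(q,q\alpha;q)_{n-l}\,(q,q^{-l}/\beta;q)_l}\,.
\]
This proves \eqref{eq:exp}. Now expand $P_n(v,w,q^{n-1}u;\beta,\gamma)$ by \eqref{eq:exp}. With $k=n-l$,
relation \eqref{eq:br} turns the term of index $l$ into
\[
\frac{(q^{-n},q^{-n}/\alpha;q)_l}{(q,q^{-n}/\alpha,\alpha\beta q^{n+1};q)_n\,(q,q\beta;q)_l}\,
\frac{\kappa_kq^{kl}}{\gamma^{l}}\,\br uv_k\br vw_l\,.
\]
By \eqref{eq:inv}, this is the term $(k,l)$ of \eqref{eq:P} multiplied by
\[
\kappa_lq^{-nl}\cdot\frac{\kappa_k(q\alpha)^k}{\kappa_l(q\beta)^l}\cdot\frac{\kappa_kq^{kl}}{\gamma^l}
=(\alpha q^k)^k(\alpha q^{2n-l})^l=(\alpha q^n)^n\,,
\]
which proves \eqref{eq:cyc}.
\endproof

Since $\alpha\beta q^{n+1}=q^{-n}/\gamma$, the values \eqref{eq:bd} can also be written
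\begin{equation}\label{eq:bd2}
P_n(u,u,w;\alpha,\beta)=\frac{(\alpha q^n)^{-n}\br uw_n}{(q,q\beta,q\gamma;q)_n}\,,\qquad
P_n(u,w,w;\alpha,\beta)=\frac{\kappa_n(q\gamma)^n\br uw_n}{(q,q\alpha,q\gamma;q)_n}\,.
\end{equation}

\section{Recoupling relation for the $q$-Racah polynomials}\label{sec:rec}

Consider three consecutive links, each carrying a parameter:
\[
z_0\link{c_1}z_1\link{c_2}z_2\link{c_3}z_3\,.
\]
One may couple first the two links on the right, or first the two on the left. This gives two families
of polynomials, for $0\le n,a\le M$:
\begin{align*}
\cR^M_n(z_0,z_1,z_2,z_3;c_1,c_2,c_3)={}&(qc_2;q)_n\,(qc_1;q)_{M-n}\\
&\times P_n(z_1,z_2,z_3;c_2,c_3)\,P_{M-n}(z_0,z_1,q^{-n}z_3;c_1,c_2c_3q^{2n+1})\,,\\
\cL^M_a(z_0,z_1,z_2,z_3;c_1,c_2,c_3)={}&(qc_2)^{M/2-a}\,(qc_2;q)_a\,(qc_3;q)_{M-a}\\
&\times P_a(z_0,z_1,z_2;c_1,c_2)\,P_{M-a}(q^az_0,z_2,z_3;c_1c_2q^{2a+1},c_3)\,.
\end{align*}

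\begin{prop}[\textbf{Recoupling}]
For $0\le n\le M$,
\begin{equation}\label{eq:rec}
\cR^M_n=\sum_{a=0}^M\fp_n(a;c_1,c_2,c_3;M)\,\cL^M_a\,.
\end{equation}
\end{prop}

The proof occupies the next two subsections. We first show that, for $z_0=z_1$, relation \eqref{eq:rec} is an
interpolation formula. We then show that this special case implies the general one.

\subsection{The boundary $z_0=z_1$}\label{ssec:bd}

Set $(z_0,z_1,z_2,z_3)=(u,u,v,w)$ and
\[
e_k=c_3^{-k}\br uv_k\br{q^ku}w_{M-k}\,,\qquad K=\frac{\kappa_M(qc_3)^M(qc_2)^{M/2}}{(q,C;q)_M}\,.
\]
In each of $\cR^M_n$ and $\cL^M_a$, one factor $P$ is given by \eqref{eq:bd}. Expand the other by
\eqref{eq:exp}. The result is
\begin{align}
\cR^M_n&=K\,\Omega_n\sum_{k=0}^n\frac{(q^{-n},c_2c_3q^{n+1};q)_k}{(q,qc_2;q)_k}\,e_k\,,\label{eq:Rb}\\
\cL^M_a&=K\,\frac{q^{-a}\,(q^{-M},C;q)_a}{(q^{-a},c_1c_2q^{a+1};q)_a}
\sum_{l=0}^{M-a}\frac{(q^{a-M},Cq^a;q)_l}{(q,c_1c_2q^{2a+2};q)_l}\,e_{a+l}\,.\label{eq:Lb}
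\end{align}
The prefactors come from the following consequences of \eqref{eq:inv} and \eqref{eq:kappa}:
\begin{align*}
\frac{q^{-n(M-n)}}{D_n(c_2,c_3)\,D_{M-n}(c_1,c_2c_3q^{2n+1})}
&=\frac{\kappa_M(qc_3)^M(qc_2)^{M-n}\,(1-c_2c_3q^{2n+1})\,(C;q)_n}
{(q,qc_3;q)_n\,(q;q)_{M-n}\,(c_2c_3q^{n+1};q)_{M+1}\,(C;q)_M}\,,\\
\frac{(qc_2;q)_a\,(qc_3;q)_{M-a}}{D_a(c_1,c_2)\,D_{M-a}(c_1c_2q^{2a+1},c_3)}
&=\frac{\kappa_a\kappa_{M-a}(qc_2)^a(qc_3)^{M-a}\,(C;q)_a}{(q,c_1c_2q^{a+1};q)_a\,(q;q)_{M-a}\,(C;q)_M}\,,
\end{align*}
together with $\kappa_a\kappa_{M-a}\qb Ma=\kappa_M\,(q^{-M};q)_a/(q^{-a};q)_a$.

Let $\mu_a=q^{-a}+c_1c_2q^{a+1}$ and $\varphi_k(\mu)=\prod_{r<k}q^r(\mu_r-\mu)$. Then
$\varphi_k(\mu_a)=(q^{-a},c_1c_2q^{a+1};q)_k$. Thus \eqref{eq:p} gives the expansion, in the basis
$\varphi_k$, of a polynomial $p(\mu)$ such that $p(\mu_a)=\fp_n(a;c_1,c_2,c_3;M)$. Newton's interpolation
formula at the nodes $\mu_0,\dots,\mu_M$ reads $p=\sum_{a=0}^Mp(\mu_a)\,\pi_a$, where
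\[
\pi_a=\sum_{k=a}^M\frac{\prod_{r<k}(\mu-\mu_r)}{\prod_{r\le k,\,r\ne a}(\mu_a-\mu_r)}
=\frac1{\varphi_a(\mu_a)}\sum_{l=0}^{M-a}\frac{q^l\,\varphi_{a+l}}{(q,c_1c_2q^{2a+2};q)_l}\,.
\]
Now apply the linear map $\varphi_k\mapsto Kq^{-k}(q^{-M},C;q)_k\,e_k$. It sends $p$ to \eqref{eq:Rb} and
$\pi_a$ to \eqref{eq:Lb}. Hence \eqref{eq:rec} holds for $z_0=z_1$.

\subsection{Extension from the boundary}

A \textit{chain} is a sequence of consecutive links. If its $d$ links carry $c_1,\dots,c_d$, its
\textit{parameter} is $q^{d-1}c_1\cdots c_d$. Its \textit{space} is spanned by the products
$\prod_r\br{z_{r-1}}{z_r}_{n_r}$. These products are linearly independent, because their lexicographically
leading monomials $\prod_rz_r^{n_r}$ are distinct.

In what follows, $f$ is homogeneous of degree $m$, in the space of a chain from $u$ to $v$ with parameter
$\alpha$. Likewise $g$ is homogeneous of degree $n$, in the space of a chain from $v$ to $w$ with
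parameter $\beta$. Define a lowering operator, on a single link and on a product, by
\begin{equation}\label{eq:E}
E\br uv_k=(q^{-k}-1)(1-\alpha q^k)\br uv_{k-1}\,,\qquad E(fg)=q\beta\,(Ef)\,g+q^{-m}f\,(Eg)\,.
\end{equation}
The two ways of bracketing a triple product give the same result, so $E$ is well defined. Define also
$Ff=(v-q^mu)f$. On a link, $F\br uv_k=\br uv_{k+1}$, and in general $F(fg)=q^n(Ff)g+f(Fg)$, so $F$
preserves each space. (These are rescaled generators of $U_q(sl_2)$, a fact that we do not need.) We have
\[
[E,F]f=(1-q)(q^{-m-1}-\alpha q^m)\,f\,.
\]
Indeed, this is immediate on a link. It passes to products because the mixed terms cancel, leaving
$[E,F](fg)=\beta q^{n+1}([E,F]f)\,g+q^{-m}f\,([E,F]g)$.

Suppose now that $Ef=0$ and $Eg=0$, and put $\alpha'=\alpha q^{2m}$, $\beta'=\beta q^{2n}$. Summing the
commutators gives $EF^kf=q^{-m-k}(1-q^k)(1-\alpha'q^k)F^{k-1}f$, and similarly for $g$. Therefore
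the polynomials $X_{k,l}=q^{-nl}(F^kf)(F^lg)=fg\,\br{q^mu}v_k\br v{q^{-n}w}_l$ satisfy
\[
q^{m+2n+k+l}\,EX_{k,l}=\beta'q^{l+1}(1-q^k)(1-\alpha'q^k)\,X_{k-1,l}+(1-q^l)(1-\beta'q^l)\,X_{k,l-1}\,.
\]
With the coefficients of \eqref{eq:P}, the two contributions to each $X_{k,l}$ cancel. Thus, for every $r$,
\begin{equation}\label{eq:fusion}
E\big(fg\,P_r(q^mu,v,q^{-n}w;\alpha',\beta')\big)=0\,.
\end{equation}
Since $E1=0$, two applications of \eqref{eq:fusion} show that $E$ annihilates every $\cR^M_n$ and every
$\cL^M_a$.

Let $h$ be the difference of the two sides of \eqref{eq:rec}, and write
$h=\sum_k\br{z_0}{z_1}_k\,h_k(z_1,z_2,z_3)$. Subsection \ref{ssec:bd} says that $h_0=0$. By \eqref{eq:E},
the equation $Eh=0$ says that each $h_{k+1}$ is a multiple of $Eh_k$. Hence $h=0$, and \eqref{eq:rec} is
proved. \qed

\section{Griffiths polynomials of $q$-Racah type}\label{sec:Griff}

Fix an integer $N\ge0$. We work over the field $\FF=\mathbb Q(q^{1/2},c_1^{1/2},\dots,c_4^{1/2})$ and define
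$c_0^{1/2}$ by
\begin{equation}\label{eq:cons}
q^{N+3/2}\,c_0^{1/2}c_1^{1/2}c_2^{1/2}c_3^{1/2}c_4^{1/2}=1\,.
\end{equation}
This is the constraint $q^{2N+3}c_0c_1c_2c_3c_4=1$ of \cite{CFGR}, with the choice of square root made
explicit. Half-integer powers of monomials are formed from these square roots. Any four of the $c_r$ are
algebraically independent over $\mathbb Q(q)$, so \eqref{eq:rec} applies to any three of them. An
identity over $\FF$ holds for all complex values of the parameters at which its two sides are defined.

Let $\omega_n(c)=(-1)^nc^{n/2}q^{\binom{n+1}2}=\kappa_n(q^2c)^{n/2}$. Pairs such as $(i,j)$ and $(x,y)$
always range over the triangle of nonnegative integers with sum at most $N$. The Griffiths polynomials of
$q$-Racah type \cite{CFGR} are
\begin{equation}\label{eq:G}
\begin{aligned}
\cG_{i,j}(x,y;c_1,c_2,c_3,c_4;N)=\sum_{a=0}^{\min(N-j,N-y)}&\omega_a\Big(\frac{c_1c_2c_3}{c_4}\Big)\,
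\fp_i(a;c_1,c_2,c_3;N-j)\\
&\times\fp_j(y;c_3,c_0,c_4;N-a)\,\fp_a(x;c_4,c_2,c_1;N-y)\,.
\end{aligned}
\end{equation}
We write $\cG_{i,j}(x,y)$ when the parameters are in this order.

\subsection{Generating function}

Take four independent variables $z_0,\dots,z_3$ and close them into a circle by setting
\[
z_{r+4}=q^{N-1}z_r\,,\qquad\qquad
z_0\link{c_2}z_1\link{c_3}z_2\link{c_0}z_3\link{c_4}z_4\link{c_2}z_5\;\cdots
\]
The \textit{quarter turn} is the automorphism $\rho$ of $\FF[z_0,\dots,z_3]$ given by $z_r\mapsto z_{r+1}$ and
$c_2\mapsto c_3\mapsto c_0\mapsto c_4\mapsto c_2$, with $c_1$ and $q$ fixed (and likewise for the square
roots). For $n=N-i-j$, define
\begin{equation}\label{eq:Phi}
\Phi_{i,j}=\frac{q^{-ij}\,(qc_1;q)_n\,\br{q^iz_0}{z_2}_n}{(q,c_2c_3q^{2i+2},c_0c_4q^{2j+2};q)_n}\;
P_i(z_0,z_1,z_2;c_2,c_3)\,P_j(z_2,z_3,z_4;c_0,c_4)\,.
\end{equation}

\begin{lemm}\label{lem:half}
The $\Phi_{i,j}$ are linearly independent over $\FF$, and so are the $\rho\Phi_{i,j}$. The half turn acts by
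\begin{equation}\label{eq:half}
\rho^2\Phi_{j,i}=\kappa_N\,\frac{\kappa_i}{\kappa_j}\,\Phi_{i,j}\,.
\end{equation}
\end{lemm}
\proof
The polynomial $\Phi_{i,j}$ has degree $i$ in $z_1$ and degree $j$ in $z_3$, and the coefficient of
$z_1^iz_3^j$ is not zero. This gives the independence. By homogeneity and \eqref{eq:br},
\begin{equation}\label{eq:flip}
P_i(z_4,z_5,z_6;c_2,c_3)=q^{(N-1)i}P_i(z_0,z_1,z_2;c_2,c_3)\,,\qquad
\br{q^jz_2}{z_4}_n=\kappa_nq^{jn}\br{q^iz_0}{z_2}_n\,.
\end{equation}
Finally, $q^{(N-1)i}\kappa_nq^{jn}=q^{(N-1)i}\kappa_{N-i}/\kappa_j=\kappa_N\kappa_i/\kappa_j$ by \eqref{eq:kappa}.
\endproof

\begin{prop}[\textbf{Generating function}]
The Griffiths polynomials connect the family $\Phi$ to its image under the quarter turn:
\begin{equation}\label{eq:GF}
\sigma_{i,j}\,\Phi_{i,j}=\sum_{x+y\le N}\cG_{i,j}(x,y)\,\tau_{x,y}\;\rho\Phi_{y,x}\,,
\end{equation}
where
\[
\sigma_{i,j}=\frac{(qc_2;q)_i\,(qc_0;q)_j\,(c_1q^N)^i}{(qc_2)^{j/2}}\,,\qquad
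\tau_{x,y}=\frac{(qc_2;q)_x\,(qc_0;q)_y\,(qc_0)^{N/2-y}}{(c_0c_2c_3q^{N+2})^x\,(qc_2)^{y/2}}\,.
\]
\end{prop}
\proof
The fifth parameter $c_1$ is carried by a link whose two ends coincide. We insert this link at $z_0$,
recouple three times, and remove it at $z_5$. The starting and end points are
\begin{align*}
U&=(qc_0;q)_j\,P_j(z_2,z_3,z_4;c_0,c_4)\;\cR^{N-j}_i(z_0,z_0,z_1,z_2;c_1,c_2,c_3)\,,\\
V_{x,y}&=(qc_0;q)_y\,P_y(z_1,z_2,z_3;c_3,c_0)\;\cL^{N-y}_x(z_3,z_4,z_5,z_5;c_4,c_2,c_1)\,.
\end{align*}
By \eqref{eq:bd2}, and for $V_{x,y}$ also by the image under $\rho$ of the second relation in \eqref{eq:flip},
\begin{equation}\label{eq:ends}
\begin{aligned}
U&=(qc_2;q)_i\,(qc_0;q)_j\,q^{ij}\,(c_1q^{N-j})^{i+j-N}\,\Phi_{i,j}\,,\\
V_{x,y}&=(qc_2;q)_x\,(qc_0;q)_y\,q^{xy}\,(qc_2)^{(N-y)/2-x}\,(c_0c_3q^{N+y+1})^{N-x-y}\,\rho\Phi_{y,x}\,.
\end{aligned}
\end{equation}

\textit{First recoupling.} Apply \eqref{eq:rec} to $U$. By \eqref{eq:cyc} and \eqref{eq:cons}, the last factor
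of $\cL^{N-j}_a$ is a multiple of $P_{N-j-a}(z_1,z_2,q^{-j}z_4;c_3,c_0c_4q^{2j+1})$. This gives
\[
U=\sum_{a=0}^{N-j}s_1\,\fp_i(a;c_1,c_2,c_3;N-j)\,(qc_2;q)_a\,P_a(z_0,z_0,z_1;c_1,c_2)\,
\cR^{N-a}_j(z_1,z_2,z_3,z_4;c_3,c_0,c_4)\,,
\]
with $s_1=(qc_2)^{(N-j)/2-a}(c_1c_2q^{N-j+a+1})^{a+j-N}$.

\textit{Second recoupling.} In the same way, \eqref{eq:rec} and \eqref{eq:cyc} give
\begin{align*}
\cR^{N-a}_j(z_1,z_2,z_3,z_4;c_3,c_0,c_4)=\sum_{y=0}^{N-a}&s_2\,\fp_j(y;c_3,c_0,c_4;N-a)\,
(qc_0;q)_y\,P_y(z_1,z_2,z_3;c_3,c_0)\\
&\times(qc_4;q)_{N-a-y}\,P_{N-a-y}(z_3,z_4,q^{-a}z_5;c_4,c_1c_2q^{2a+1})\,,
\end{align*}
with $s_2=(qc_0)^{(N-a)/2-y}(c_0c_3q^{N-a+y+1})^{a+y-N}$.

\textit{Third recoupling.} By \eqref{eq:bd} and homogeneity,
\[
P_a(z_0,z_0,z_1;c_1,c_2)=s_3\,P_a(z_4,z_5,z_5;c_2,c_1)\,,\qquad s_3=\kappa_a\,(c_2q^{2-N})^a\,.
\]
Together with $(qc_2;q)_a$ and the second line of the preceding sum, this factor forms
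$s_3\,\cR^{N-y}_a(z_3,z_4,z_5,z_5;c_4,c_2,c_1)$. One more use of \eqref{eq:rec} yields
\begin{equation}\label{eq:three}
U=\sum_{a,y,x}s_1s_2s_3\;\fp_i(a;c_1,c_2,c_3;N-j)\,\fp_j(y;c_3,c_0,c_4;N-a)\,
\fp_a(x;c_4,c_2,c_1;N-y)\,V_{x,y}\,,
\end{equation}
where $x+y\le N$ and $a\le\min(N-j,N-y)$.

It remains to collect the scalars. At $a=0$, the product $s_1s_2s_3$ equals
\[
s_0=(qc_2)^{(j-N)/2}\,(c_1q^{N-j})^{j-N}\,(qc_0)^{N/2-y}\,(c_0c_3q^{N+y+1})^{y-N}\,.
\]
For general $a$, relation \eqref{eq:cons} gives
\[
\frac{s_1s_2s_3}{s_0}=\Big(\frac{c_1c_2q^{a+1}}{qc_2}\Big)^{a}
\Big(\frac{c_0c_3q^{2N+1-a}}{(qc_0)^{1/2}}\Big)^{a}\kappa_a\,(c_2q^{2-N})^a
=\kappa_a\big(q^{N+5/2}c_0^{1/2}c_1c_2c_3\big)^a=\omega_a\Big(\frac{c_1c_2c_3}{c_4}\Big)\,.
\]
So \eqref{eq:three} says that $U=\sum_{x,y}s_0\,\cG_{i,j}(x,y)\,V_{x,y}$. Substituting \eqref{eq:ends} and dividing
by $(qc_2)^{j/2}(c_1q^{N-j})^{j-N}$, we obtain \eqref{eq:GF}.
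\endproof

\subsection{Symmetry relation}

We can now prove the theorem of \cite{CFGR}.

\begin{theo}\label{thm}
For all nonnegative integers $i,j,x,y$ with $i+j\le N$ and $x+y\le N$,
\begin{equation}\label{eq:sym}
\begin{aligned}
&\cG_{i,j}(x,y;c_1,c_2,c_3,c_4;N)\;\omega_i\Big(\frac{c_2c_3c_4}{c_1}\Big)\,
\omega_x\Big(\frac{c_1c_2c_4}{c_3}\Big)\,c_0^{N/2}\\
={}&\cG_{j,i}(y,x;c_1,c_0,c_4,c_3;N)\;\omega_j\Big(\frac{c_0c_3c_4}{c_1}\Big)\,
\omega_y\Big(\frac{c_0c_1c_3}{c_4}\Big)\,c_2^{N/2}\,.
\end{aligned}
\end{equation}
\end{theo}
\proof
Write \eqref{eq:GF} with $i\leftrightarrow j$ and $x\leftrightarrow y$, and apply $\rho^2$, which exchanges
$c_2\leftrightarrow c_0$ and $c_3\leftrightarrow c_4$. Using \eqref{eq:half} on both sides, we get
\[
\frac{\kappa_i}{\kappa_j}\,(\rho^2\sigma_{j,i})\,\Phi_{i,j}=\sum_{x+y\le N}
\cG_{j,i}(y,x;c_1,c_0,c_4,c_3;N)\,\frac{\kappa_y}{\kappa_x}\,(\rho^2\tau_{y,x})\;\rho\Phi_{y,x}\,.
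\]
This is a second expansion of $\Phi_{i,j}$ in the independent polynomials $\rho\Phi_{y,x}$. Comparing it with
\eqref{eq:GF} gives
\begin{equation}\label{eq:sym2}
\cG_{j,i}(y,x;c_1,c_0,c_4,c_3;N)=\eta_{i,j}\,\zeta_{x,y}\,\cG_{i,j}(x,y)\,,
\end{equation}
where, by \eqref{eq:cons},
\begin{align*}
\eta_{i,j}&=\frac{\kappa_i\,\rho^2\sigma_{j,i}}{\kappa_j\,\sigma_{i,j}}
=\frac{\kappa_i\,(q^{2N+1}c_0c_1^2)^{-i/2}}{\kappa_j\,(q^{2N+1}c_2c_1^2)^{-j/2}}
=\frac{\omega_i(c_2c_3c_4/c_1)}{\omega_j(c_0c_3c_4/c_1)}\,,\\
\zeta_{x,y}&=\frac{\kappa_x\,\tau_{x,y}}{\kappa_y\,\rho^2\tau_{y,x}}
=\frac{c_0^{N/2}\,\kappa_x\,(q^{2N+1}c_0c_3^2)^{-x/2}}{c_2^{N/2}\,\kappa_y\,(q^{2N+1}c_2c_4^2)^{-y/2}}
=\frac{c_0^{N/2}\,\omega_x(c_1c_2c_4/c_3)}{c_2^{N/2}\,\omega_y(c_0c_1c_3/c_4)}\,.
\end{align*}
This is \eqref{eq:sym}.
\endproof

\subsection{Biorthogonality}

Two quarter turns make a half turn. This observation proves the biorthogonality, in the form called the
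involution relation in \cite[Section 5.2]{CFGR}. Let $\xi_n(c,c')=(c'/c)^{n/2}(qc;q)_n/(qc';q)_n$.

\begin{prop}
For $(i,j)$ and $(k,\ell)$ in the triangle,
\begin{align*}
&\sum_{x+y\le N}\Big(\frac{c_1}{c_0}\Big)^{\frac x2}\Big(\frac{c_4}{c_1}\Big)^{\frac y2}
\xi_x(c_2,c_4)\,\xi_y(c_0,c_3)\;\cG_{i,j}(x,y)\,\cG_{y,x}(k,\ell;c_1,c_3,c_0,c_2;N)\\
&\qquad=\delta_{i,k}\,\delta_{j,\ell}\;\omega_N(qc_1c_2c_3)\,
\frac{\omega_j(c_0c_3c_4/c_2)}{\omega_i(c_2c_3)}\,\xi_i(c_2,c_3)\,\xi_j(c_0,c_4)\,.
\end{align*}
\end{prop}
\proof
The image of \eqref{eq:GF} under $\rho$ expands $\rho\Phi_{y,x}$ in the $\rho^2\Phi_{\ell,k}$. Insert this
expansion into \eqref{eq:GF} and use Lemma \ref{lem:half}. One finds
\[
\sum_{x+y\le N}\frac{\tau_{x,y}}{\rho\sigma_{y,x}}\,\cG_{i,j}(x,y)\,\cG_{y,x}(k,\ell;c_1,c_3,c_0,c_2;N)
=\delta_{i,k}\,\delta_{j,\ell}\,\frac{\kappa_j\,\sigma_{i,j}}{\kappa_N\kappa_i\,\rho\tau_{i,j}}\,.
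\]
Dividing by $(qc_0)^{N/2}$ and using \eqref{eq:cons} gives the stated form.
\endproof

\subsection{Bispectral property}

For completeness, we recall how the bispectrality follows from Theorem \ref{thm}. The deduction is
essentially that of \cite[Section 5.3]{CFGR}. It needs one known result, which we quote and which was not
used above. Let
\[
\cT_{i,j}(x,y;c_1,c_2,c_3,c_4)=\fp_i(x;c_1,c_2,c_3;N-j)\,\fp_j(y;c_3,c_0,c_4;N-x)
\]
be the polynomials of Tratnik type, which vanish for $j+x>N$, and let
$\lambda(x;c)=-(1-q^{-x})(1-cq^{x+1})$. By \cite{Iliev}, there are coefficients $A^{\eps,\eps'}_{i,j}$,
independent of $(x,y)$, and $B^{\eps,\eps'}_{x,y}$, independent of $(i,j)$, such that
\begin{equation}\label{eq:Trat}
\begin{aligned}
\lambda(y;c_0c_3)\,\cT_{i,j}(x,y)&=\sum A^{\eps,\eps'}_{i,j}\,\cT_{i+\eps,j+\eps'}(x,y)\,,\\
\lambda(i;c_2c_3)\,\cT_{i,j}(x,y)&=\sum B^{\eps,\eps'}_{x,y}\,\cT_{i,j}(x+\eps,y+\eps')\,.
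\end{aligned}
\end{equation}
The sums run over $\eps,\eps'\in\{0,\pm1\}$, and terms outside the triangle are omitted. The
coefficients are written out in the present normalization in \cite[Section 3.3]{CFGR}. Let $\widehat B$
denote $B$ at the parameters $(c_3,c_0,c_4,c_1)$.

\begin{coro}
The Griffiths polynomials satisfy two recurrence relations and two difference equations:
\begin{align*}
\lambda(y;c_0c_3)\,\cG_{i,j}(x,y)&=\sum A^{\eps,\eps'}_{i,j}\,\cG_{i+\eps,j+\eps'}(x,y)\,,\\
\lambda(x;c_2c_4)\,\cG_{i,j}(x,y)&=\sum\frac{\eta_{i+\eps,j+\eps'}}{\eta_{i,j}}\,
\big(\rho^2A^{\eps',\eps}_{j,i}\big)\,\cG_{i+\eps,j+\eps'}(x,y)\,,\\
\lambda(j;c_0c_4)\,\cG_{i,j}(x,y)&=\sum\widehat B^{\eps',\eps}_{y,x}\,\cG_{i,j}(x+\eps,y+\eps')\,,\\
\lambda(i;c_2c_3)\,\cG_{i,j}(x,y)&=\sum\frac{\zeta_{x+\eps,y+\eps'}}{\zeta_{x,y}}\,
\big(\rho^2\widehat B^{\eps,\eps'}_{x,y}\big)\,\cG_{i,j}(x+\eps,y+\eps')\,.
\end{align*}
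\end{coro}
\proof
In \eqref{eq:G}, the first two polynomials form $\cT_{i,j}(a,y;c_1,c_2,c_3,c_4)$ and the last two form
$\cT_{j,a}(y,x;c_3,c_0,c_4,c_1)$. So \eqref{eq:Trat} gives the first and third relations. Applying $\rho^2$ to
them and using \eqref{eq:sym2} gives the second and fourth.
\endproof

\section{Outlook}\label{sec:out}

The relation \eqref{eq:rec} involves only three links at a time, so it can be used on a circle with any
number of links. The transition coefficients between a grouping of the links and its rotation are then
candidates for Griffiths polynomials in more variables, whose construction is posed as a problem in
\cite{CFGR}. We have not studied whether they are polynomial or bispectral. It would also be of interest to
follow \eqref{eq:GF} down the $q$-Askey scheme and to compare its limit with the generating function used
by Griffiths \cite{Griff}.

\appendix
\section{Basic hypergeometric identities}\label{app}

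We write $(b;q)_k=\prod_{r=0}^{k-1}(1-bq^r)$ and $(b_1,\dots,b_s;q)_k=\prod_r(b_r;q)_k$. The $q$-binomial
coefficient is $\qb nk=(q;q)_n/\big((q;q)_k(q;q)_{n-k}\big)$ for $0\le k\le n$, and zero otherwise.
Reversing the order of the factors gives
\begin{equation}\label{eq:inv}
(q^{-n}/b;q)_k=\frac{\kappa_k}{(bq^n)^k}\,\frac{(qb;q)_n}{(qb;q)_{n-k}}\,,\qquad\text{in particular}\qquad
(q^{-n}/b;q)_n=\frac{(qb;q)_n}{\kappa_n\,(qb)^n}\,.
\end{equation}
The $q$-binomial theorem \cite[(1.3.2)]{GR} states that
$\sum_n\br uv_n\,t^n/(q;q)_n=(ut;q)_\infty/(vt;q)_\infty$. Multiplying two such series gives
\begin{equation}\label{eq:binom}
\br uw_n=\sum_{l=0}^n\qb nl\,\br uv_{n-l}\,\br vw_l\,.
\end{equation}
The $q$-Chu--Vandermonde sum \cite[(1.5.2)]{GR} is
\begin{equation}\label{eq:CV}
\sum_{k=0}^m\frac{(q^{-m},b;q)_k}{(q,c;q)_k}\Big(\frac{cq^m}b\Big)^k=\frac{(c/b;q)_m}{(c;q)_m}\,.
\end{equation}

\end{document}
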